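\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BigOh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\Log}{Log}
\numberwithin{equation}{section}

\title{Periodic oscillations of Poincar\'e functions\\
and of the harmonic measure on Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

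\begin{document}
\maketitle

\begin{abstract}
Let $f$ be the Poincar\'e function of a complex polynomial $p$ at a repelling
fixed point, and let $\rho$ be its order. For real $p$, a positive multiplier,
and an angular region in which $f\to\infty$, Derfel, Grabner and Vogl expanded
$f$ in terms of a periodic function and determined when this function is
constant. We remove all three assumptions. We also show that if one of
$\log M(r)$, the Nevanlinna characteristic, the number of zeros in $|z|<r$, or
$\log|f|$ on a single ray is asymptotic to $Cr^\rho$ with $C>0$, then $p$ is
conjugate to $z^d$ or $\pm T_d$. This proves the conjecture of Derfel, Grabner
and Vogl. For all other polynomials the harmonic measure of small discs fails
to vary regularly at every point of the Julia set. For a rational map which is
not a power, Chebyshev or Latt\`es map, the measure of maximal entropy can vary
regularly only at preperiodic points, and only on finitely many cycles if the
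index is bounded.
\end{abstract}

\section{Introduction}
\subsection{Historical remarks}
Let $R$ be a rational map of degree $d\ge2$ with $R(0)=0$ and $R'(0)=\lambda$,
$|\lambda|>1$. By a theorem of Poincar\'e \cite{Poincare} there is exactly one
meromorphic function $f$ on $\C$ with
\begin{equation}\label{eq:poincare}
f(\lambda z)=R(f(z)),\qquad f(0)=0,\quad f'(0)=1 .
\end{equation}
If $R=p$ is a polynomial, then $f$ is entire, and Valiron \cite{Valiron} found
that its maximum modulus satisfies
\begin{equation}\label{eq:valiron}
\log M(r)\sim r^\rho\,Q\Bigl(\frac{\log r}{\log|\lambda|}\Bigr),
\qquad \rho=\frac{\log d}{\log|\lambda|},
\end{equation}
with a continuous function $Q$ of period $1$. Er\"emenko and Sodin \cite{ES}
connected the value distribution of $f$ with the measure of maximal entropy
$\mu$ of $R$. Er\"emenko and Levin \cite{EL} used the composition of $f$ with
the Green function of $p$ to study periodic points. Periodic factors like $Q$
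appear throughout this theory, and the question is whether they really
oscillate.

Derfel, Grabner and Vogl \cite{DGV} considered a real polynomial $p$, a
multiplier $\lambda>1$, and an angular region in which $f\to\infty$. Their main
result \cite[Theorems~2.1 and~2.2]{DGV} is the expansion
\begin{equation}\label{eq:DGV}
f(z)=e^{\Phi(z)}+\sum_{n=0}^\infty c_ne^{-n\Phi(z)},\qquad
\Phi(z)=z^\rho F(\log_\lambda z),
\end{equation}
together with the fact that the periodic function $F$ is constant only for
monomials and Chebyshev polynomials. With $N_f(r)$ the number of zeros of $f$
in $|z|<r$, they also showed that the limits
\begin{equation}\label{eq:limits}
\lim_{r\to\infty}r^{-\rho}N_f(r)\qquad\text{and}\qquad
\lim_{t\to0}t^{-\rho}\mu(B(0,t))
\end{equation}
exist or fail to exist together. They conjectured that these limits, too,
exist only for monomials and Chebyshev polynomials \cite[Section~5]{DGV}. As
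evidence they noted the case of disconnected real Julia sets, and Marstrand's
theorem, which concerns almost every centre and non-integer exponents.

The oscillations play a role in the spectral theory of fractals
\cite{DGVsurvey}, in branching processes \cite{CG}, and in scaling limits of
orthogonal polynomials on real Julia sets \cite{EKLY}. For a related periodic
function attached to certain quadratic polynomials, Costin and Huang \cite{CH}
obtained natural boundaries. We know of no earlier proof of the conjecture, and
of no criterion for the constancy of $Q$ that covers all polynomials.

\subsection{Assumptions}
Coefficients and multipliers are arbitrary complex numbers, subject only to
$|\lambda|>1$, and nothing is assumed about the Julia set $\J(R)$. The letter
$p$ always denotes a polynomial, which we take to be monic after a linear
change of variable. Iterates are written $R^{(n)}$, and $B(x,t)$ is the open
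disc with centre $x$ and radius $t$. The Poincar\'e function of a repelling
periodic point is defined by passing to an iterate and a conjugate. Zeros are
counted with multiplicity (but see Remark~\ref{rem:mult}).

We call $R$ \emph{special} if it is conjugate to $z^{\pm d}$, to $\pm T_d$,
where $T_d$ is the Chebyshev polynomial, or to a Latt\`es map
(cf.~\cite{Milnor}). A polynomial is special if and only if it is linearly
conjugate to $z^d$ or $\pm T_d$.

\subsection{Contents}
Section~\ref{sec:measure} states the known results that we use. The essential
one is Zdunik's theorem on the singularity of $\mu$.

In Section~\ref{sec:asymp} we extend \eqref{eq:DGV} and the criterion for the
constancy of $F$ to every polynomial and every repelling fixed point
(Theorem~\ref{thm:expansion}). Then we turn to real-valued growth functions.
Theorems~\ref{thm:growth} and~\ref{thm:conj} together give our main result:
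\emph{a polynomial is special if and only if one of the five quantities}
\begin{equation*}
\frac{\log|f(re^{i\theta})|}{r^\rho}\ \ (\text{for some }\theta),\qquad
\frac{\log M(r)}{r^\rho},\qquad \frac{T(r,f)}{r^\rho},\qquad
\frac{N_f(r)}{r^\rho},\qquad r^\rho\mu\bigl(B(0,1/r)\bigr)
\end{equation*}
\emph{has a positive limit as $r\to\infty$, and then all of them do.} Here
$T(r,f)$ is the Nevanlinna characteristic. The first two quantities are treated
by reflection arguments.

Section~\ref{sec:zeros} deals with the other three and proves the conjecture
on \eqref{eq:limits}. This step is short once Zdunik's theorem is brought in.
We then prove more: if $p$ is not special, the function
$t\mapsto\mu(B(x,t))$ is not regularly varying for any $x\in\J(p)$
(Theorem~\ref{thm:everypoint}). The same holds for all non-special rational
maps with $\dim\mu\le1$, for instance those with real Julia set.

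Section~\ref{sec:rational} treats arbitrary non-special rational maps by a
different method. Regular variation can occur only at preperiodic points. Among
the repelling periodic points with $\rho\le A$, at most finitely many have a
Poincar\'e function with $T(r,f)\sim Cr^\rho$ (Theorem~\ref{thm:rational} and
Corollary~\ref{cor:rational}). For $\dim\mu>1$ we have not been able to exclude
these finitely many points.

\section{The measure of maximal entropy and the Green function}
\label{sec:measure}
For a non-constant meromorphic function $h$ we put
\begin{equation*}
h^*\mu(E)=\int\#\{z\in E\mid h(z)=w\}\,d\mu(w),
\end{equation*}
counting multiplicities. For constant $h$ we put $h^*\mu=0$. Weak convergence
refers to continuous test functions with compact support. By \emph{length} we
mean one-dimensional Hausdorff measure, and $\dim\mu$ is the infimum of the
Hausdorff dimensions of the sets of full measure. We use the following facts.

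\begin{description}
\item[(M1)] The probability measure $\mu$ has no atoms, has support $\J(R)$, is
the same for all iterates of $R$, and satisfies $R^*\mu=d\cdot\mu$. If $a$ has
infinite backward orbit, in particular if $a\in\J(R)$, then
$\mu_n=d^{-n}(R^{(n)})^*\delta_a\to\mu$ weakly \cite{Brolin,Lyubich}.

\item[(M2)] The difference of $\mu$ and normalised spherical area is the
Laplacian of a H\"older continuous function (cf.~\cite{DS}). Hence
$\mu(B(x,t))=\BigOh(t^{\alpha_0})$ for some $\alpha_0>0$ depending only on $R$,
and $h_n^*\mu\to h^*\mu$ weakly whenever $h_n\to h$ locally uniformly in the
chordal metric.

\item[(M3)] For a polynomial $p$, the Green function
$G=\lim d^{-n}\log^+|p^{(n)}|$ is H\"older continuous on $\C$. It is positive
and harmonic in the basin $\F_\infty(p)$ of $\infty$ and zero elsewhere. We
have $G\circ p=d\cdot G$ and $G(w)=\log^+|w|+\BigOh(1)$. The measure
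$\mu=\frac1{2\pi}\Delta G$ is the harmonic measure on $\J(p)$ \cite{Brolin},
and $\dim\mu\le1$ \cite{Mane,Przytycki}.

\item[(M4)] (Zdunik \cite[Theorem~1]{Zdunik}.) If $R$ is not special, then
$\mu$ is singular with respect to the Hausdorff measure of dimension
$\dim\mu$.
\end{description}

Suppose that $R$ is not special and $\dim\mu\le1$. By (M4), $\mu$ is carried by
a set of zero length. The same is then true of $h^*\mu$, since a non-constant
$h$ is locally bi-Lipschitz outside a discrete set. The map $z\mapsto|z|$ does
not increase length. Therefore, for $h$ meromorphic on $\C$,
\begin{equation}\label{eq:singular}
\frac{d}{dr}\,h^*\mu(B(0,r))=0\qquad\text{for almost every }r>0 .
\end{equation}
The next lemma draws two further consequences.

\begin{lemma}\label{lem:green}
Let $p$ be a non-special polynomial, let $H$ be a non-constant holomorphic or
antiholomorphic function on a domain $V$, and let $U=c\,G\circ H$ with $c>0$.
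\begin{enumerate}
\item If $V$ is a disc, $W$ is a non-empty union of components of $\{U>0\}$,
and $\nabla U$ is bounded on $W$, then $W=V$.
\item If $V=\C$, then no component $W$ of $\{U>0\}$ satisfies $W+t\subset W$
for all $t>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A continuous function $v\ge0$ which is harmonic on $\{v>0\}$ is subharmonic.
Let $U_W$ equal $U$ on $W$ and $0$ on $V\setminus W$. The observation applies
to $U_W$ and to $U-U_W$, so $0\le\Delta U_W\le\Delta U$. Thus $\Delta U_W$ is
carried by a set of zero length.

In case (i) the function $U_W$ is Lipschitz on $V$. Integrating by parts
against a cut-off function gives $\Delta U_W(B(z,r))\le Cr$ whenever
$B(z,2r)\subset V$. So $\Delta U_W$ vanishes on sets of zero length, and hence
vanishes. A non-negative harmonic function which is not identically zero is
positive, and so $W=V$.

In case (ii) suppose that $W$ has the stated property. We have $W\ne\C$,
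because $H$ takes values in $\J(p)$ by Picard's theorem. For each $a\notin W$
the ray $a+(-\infty,0]$ misses $W$. Hence $W$ is simply connected, and
$\arg(\zeta-a)$ has a bounded branch on $W$. Let $\omega$ be the harmonic
measure of $W$ at a point $\zeta_0$. McMillan's theorems
\cite[Chapter~VI, Sections~4 and~6]{GM} say that $\omega$-almost every
$a\in\partial W$ is either the vertex of an open triangle in $W$ or a twist
point, for which $\arg(\zeta-a)$ is unbounded on $W$, and that on the points of
the first kind $\omega$ is absolutely continuous with respect to length. There
are no twist points here, so $\omega$ vanishes on sets of zero length.

Let $g_W$ be the Green function of $W$ with pole $\zeta_0$, extended by $0$. By
the maximum principle $g_W\le CU_W$ outside a small disc around $\zeta_0$, for
some $C$. There $CU_W-g_W$ is subharmonic by the observation above. This gives
$2\pi\omega\le C\Delta U_W$, so $\omega$ is carried by a set of zero length, a
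contradiction.
\end{proof}

\section{Complex asymptotics for arbitrary polynomials}\label{sec:asymp}
In this section $R=p$ and $u=G\circ f$. From (M3) we get
\begin{equation}\label{eq:u}
u(\lambda z)=d\cdot u(z),\qquad \log^+|f(z)|=u(z)+\BigOh(1)\qquad(z\in\C).
\end{equation}
Thus the right-hand side of \eqref{eq:valiron} equals $\max_{|z|=r}u(z)$.

If $p$ is special, then up to an affine change of $f$ and a linear change of
$z$ the function $f$ is $e^z$, $\cos(z+b)$ with $b$ real, or $\cos\sqrt z$.
Correspondingly $\rho=1,1,\frac12$ and
\begin{equation}\label{eq:special}
u(z)=\max(\Re z,0),\quad|\Im z|,\quad|\Im\sqrt z|.
\end{equation}
In all three cases $u(tz)=t^\rho u(z)$ for every $t>0$.

\subsection{The expansion in invariant regions}
We replace angular regions by \emph{invariant regions}. These are simply
connected domains $W\subset\{u>0\}$ with $\lambda^qW=W$ for some $q\ge1$. On
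such a region we fix a branch of $\log z$ and define the constants
\begin{equation*}
L=\log(\lambda^qz)-\log z,\qquad\tau=\frac{q\log d}{L}.
\end{equation*}
Let $g$ be the B\"ottcher function of $p$, so that $g\circ p=g^d$, $g(w)\sim w$
and $G=\log|g|$ near $\infty$. For $G_0$ large enough, $g$ maps $\{G>G_0\}$
conformally onto $\{|w|>e^{G_0}\}$, with inverse $w+\sum_{n\ge0}c_nw^{-n}$.

\begin{theorem}\label{thm:expansion}
Let $p$ be a complex polynomial with a repelling fixed point at $0$.
\begin{description}
\item[A] Invariant regions exist. For each invariant region $W$ there is a
holomorphic function $F$ of period $1$ on $L^{-1}\log W$ such that
$\Phi(z)=z^\tau F(L^{-1}\log z)$ has real part $u$. On each component of
$\{z\in W\mid u(z)>G_0\}$ we have, with a constant $\eta$ of modulus $1$,
\begin{equation}\label{eq:expansion}
f(z)=\eta e^{\Phi(z)}+\sum_{n=0}^\infty c_n\eta^{-n}e^{-n\Phi(z)} .
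\end{equation}
\item[B] If $p$ is special, then $F$ is constant. Otherwise $F$ is not even the
restriction of an entire function.
\end{description}
\end{theorem}
\begin{proof}
The existence argument is essentially that of \cite{EL}. The subharmonic
function $u$ has finite order, so $\{u>0\}$ has finitely many components by the
Denjoy--Carleman--Ahlfors theorem \cite[Chapter~8]{Hayman}. Multiplication by
$\lambda$ permutes them. Hence some path in $\{u>0\}$ joins a point $z$ to
$\lambda^kz$ with $k\ge1$. We may assume that its projection to the torus
$(\C\setminus\{0\})/\lambda^{\Z}$ is piecewise analytic with finitely many
self-intersections. It then splits into simple loops, and at least one of them
lifts to a path in $\C\setminus\{0\}$ which is not closed. A thin annulus
around this loop lifts to an invariant region.

Choose $\Phi$ holomorphic on $W$ with $\Re\Phi=u$. By \eqref{eq:u},
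$\Phi(\lambda^qz)-d^q\Phi(z)$ is an imaginary constant, and we make it zero by
adding an imaginary constant to $\Phi$. Then $z^{-\tau}\Phi(z)$ is invariant
under $z\mapsto\lambda^qz$, which defines $F$. Where $u>G_0$, the holomorphic
function $e^{-\Phi}\,g\circ f$ has modulus $1$ and so is locally constant.
Inverting $g$, as in \cite{DGV}, gives \eqref{eq:expansion}.

If $p$ is special, then by \eqref{eq:special} the component of $\{u>0\}$
containing $W$ is a half-plane or a slit plane, on which $u=\Re(cz^\rho)$.
Hence $\lambda^q>0$, $L$ is real, $\tau=\rho$ and $F=c$.

Now let $p$ be non-special and suppose that $F$ is entire. Put
$U(\zeta)=u(e^\zeta)$, and let $D\neq\C$ be the component of $\{U>0\}$
containing $\log W$. By the identity theorem $U$ agrees on $D$ with the real
part of an entire function. This contradicts Lemma~\ref{lem:green}(i) on a disc
centred at a point of $\partial D$.
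\end{proof}

\begin{remark}
For an angular region and $\lambda>1$ we have $\tau=\rho$ and recover
\eqref{eq:DGV}. Part~B then shows that $F$ has infinitely many non-zero Fourier
coefficients unless $p$ is special. The factor $\eta$ and the sign in $\pm T_d$
are needed already for real polynomials. Indeed, $z^3+3z$ is conjugate to
$-T_3$ and not to $T_3$, and $f(z)=2\sinh(z/2)$ has $\eta=-1$ in the left
half-plane.
\end{remark}

\subsection{Rays, spirals and the maximum modulus}
Constancy of $F$ prescribes $f$ on an open set. The next theorem needs
information on $|f|$ along one curve only. In (iii) this curve is not known in
advance.

\begin{theorem}\label{thm:growth}
For a complex polynomial $p$ with a repelling fixed point at $0$ the following
are equivalent.
\begin{enumerate}
\item $p$ is special.
\item For some $\beta,\theta\in\R$ the function
$r^{-\rho}\log|f(re^{i(\theta+\beta\log r)})|$ has a positive limit as
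$r\to\infty$.
\item $r^{-\rho}\log M(r)$ has a limit as $r\to\infty$.
\end{enumerate}
If they hold, one can take $\beta=0$. If they fail, Valiron's function $Q$ is
not constant on any interval.
\end{theorem}

We prove two lemmas first.

\begin{lemma}\label{lem:ray}
Let $p$ be non-special, $H$ a non-constant entire function, and $C,\alpha>0$.
Then $G(H(t))=Ce^{\alpha t}$ cannot hold on an open real interval.
\end{lemma}
\begin{proof}
Suppose that it does. Let $U=G\circ H$, and let $W$ be the component of
$\{\zeta\mid U(\zeta)>0,\ U(\bar\zeta)>0\}$ which contains the interval. It is
symmetric about $\R$. We have
\begin{equation}\label{eq:reflect1}
U(\zeta)+U(\bar\zeta)=2C\,\Re e^{\alpha\zeta}\qquad(\zeta\in W),
\end{equation}
since both sides are harmonic, agree on the interval, and have normal
derivative zero there.

Let $a\in\partial W$ and suppose that $U(\bar a)>0$. For a small disc $V$
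around $a$, the set $W\cap V$ is a union of components of $V\cap\{U>0\}$, and
$\nabla U$ is bounded on it by \eqref{eq:reflect1}.
Lemma~\ref{lem:green}(i) gives $V\subset W$, which is absurd. So $U(\bar a)=0$,
and $U(a)=0$ by symmetry. Therefore $W$ is a component of $\{U>0\}$, and
$\Re e^{\alpha\zeta}$ is positive on $W$ and zero on $\partial W$. Hence $W$ is
the strip $|\Im\zeta|<\pi/(2\alpha)$, contrary to Lemma~\ref{lem:green}(ii).
\end{proof}

\begin{lemma}\label{lem:max}
Let $p$ be non-special, $h$ a non-constant entire function, and $C,\alpha>0$.
Then $\max_{|z|=r}G(h(z))=Cr^\alpha$ cannot hold on an open interval of radii.
\end{lemma}
\begin{proof}
Suppose that it does. Write $\zeta=x+iy$ and put
\begin{equation*}
U(\zeta)=C^{-1}G\bigl(h(e^{\zeta/\alpha})\bigr),\qquad
K=2\,\partial U/\partial\zeta=U_x-iU_y .
\end{equation*}
The function $K$ is holomorphic on $\{U>0\}$. In an open vertical strip we have
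$U\le e^x$, with equality somewhere on each vertical line. The set $\Gamma$ of
these points of equality is uncountable, so it has a non-isolated point
$\zeta_0$. On $\Gamma$ the gradients of $U$ and $e^x$ agree, and therefore
\begin{equation}\label{eq:contact}
U(\zeta)=K(\zeta)=e^{(\zeta+\bar\zeta)/2}\qquad(\zeta\in\Gamma).
\end{equation}
Solving for $\bar\zeta$ gives a formula for the Schwarz reflection in $\Gamma$.
On the open set $D=\{U>0,\ \Re K>0\}$ define the antiholomorphic function
\begin{equation*}
\sigma(\zeta)=\overline{2\Log K(\zeta)-\zeta}.
\end{equation*}
It fixes each point of $\Gamma$. Let $W$ be the component of
$\{\zeta\in D\mid U(\sigma(\zeta))>0\}$ which contains $\zeta_0$. Then $\sigma$
is not constant on $W$. The holomorphic functions $\overline{K\circ\sigma}$ and
$K$ agree on $\Gamma\cap W$, hence on $W$. It follows that
\begin{equation*}
2\frac{\partial}{\partial\zeta}(U+U\circ\sigma)
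=K+\overline{K\circ\sigma}\,\Bigl(\frac{2K'}K-1\Bigr)=2K'
=2\frac{\partial}{\partial\zeta}(2\Re K).
\end{equation*}
Evaluating at $\zeta_0$ by \eqref{eq:contact}, we obtain
\begin{equation}\label{eq:reflect2}
U+U\circ\sigma=2\Re K\qquad\text{on }W.
\end{equation}

Let $a\in\partial W$ and suppose that $U(a)>0$. By \eqref{eq:reflect2} and
continuity $2\Re K(a)\ge U(a)$, so $a\in D$. Take a disc $V$ around $a$ with
closure in $D$. Then $W\cap V$ is a union of components of
$\{\zeta\in V\mid U(\sigma(\zeta))>0\}$, and the gradient of $U\circ\sigma$ is
bounded on it by \eqref{eq:reflect2}. Lemma~\ref{lem:green}(i), applied to
$U\circ\sigma$, gives $V\subset W$, which is absurd.

Thus $U=0$ on $\partial W$, and $W$ is a component of $\{U>0\}$ on which
$U_x=\Re K>0$. Moving to the right from a point of $W$ increases $U$, so we
never reach $\partial W$. This contradicts Lemma~\ref{lem:green}(ii).
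\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
If $p$ is special, \eqref{eq:u} and \eqref{eq:special} give (iii), and they
give (ii) with $\beta=0$ and any $\theta$ such that $u(e^{i\theta})>0$.

Let $p$ be non-special. Lemma~\ref{lem:max} with $h=f$ shows that $Q$ is not
constant on any interval, so (iii) fails. Suppose that (ii) holds with limit
$C$, and put $z(t)=e^{(1+i\beta)t+i\theta}$. Then
$z(t+n\log|\lambda|)=\lambda^n\eta^nz(t)$ for some $\eta$ of modulus $1$. By
\eqref{eq:u}, for each real $t$,
\begin{equation*}
C=\lim_{n\to\infty}e^{-\rho t}u(\eta^nz(t)).
\end{equation*}
Along a subsequence $\eta^n\to1$, so $u(z(t))=Ce^{\rho t}$. This contradicts
Lemma~\ref{lem:ray} with $H(t)=f(z(t))$.
\end{proof}

\section{Zeros of the Poincar\'e function and the measure of small discs}
\label{sec:zeros}
A positive non-decreasing function $m$ is \emph{regularly varying} at $0$ with
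index $\alpha\in[0,\infty)$ if $m(rt)/m(t)\to r^\alpha$ as $t\to0$, for every
$r>0$. We say that $\mu$ \emph{varies regularly at} $x\in\J(R)$ if
$t\mapsto\mu(B(x,t))$ does. By (M2) the index is then at least $\alpha_0$.

If $h(z)-x\sim b(z-z_0)^q$ as $z\to z_0$, then for each $\eps>0$ and small $r$
\begin{equation}\label{eq:sandwich}
q\,\mu\bigl(B(x,(1-\eps)|b|r^q)\bigr)\le h^*\mu(B(z_0,r))
\le q\,\mu\bigl(B(x,(1+\eps)|b|r^q)\bigr).
\end{equation}
So $h^*\mu$ varies regularly at $z_0$ with index $\alpha$ if and only if $\mu$
varies regularly at $x$ with index $\alpha/q$. In particular the notion does
not depend on the local coordinate, and we may always assume $x\ne\infty$.

\subsection{The fixed point}
Put $\Psi(r)=f^*\mu(B(0,r))$. By \eqref{eq:poincare} and (M1) this function is
positive and $\Psi(|\lambda|r)=d\cdot\Psi(r)$. The following lemma is in
substance known (cf.~\cite{ES} and \cite[Theorem~5.2]{DGV}).

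\begin{lemma}\label{lem:equiv}
For a rational map $R$ with a repelling fixed point at $0$ the following are
equivalent.
\begin{enumerate}
\item $\Psi(r)=Cr^\rho$ for some $C>0$ and all $r>0$.
\item $r^{-\rho}T(r,f)$ has a limit as $r\to\infty$.
\item $r^{-\rho}N_f(r)$ has a limit as $r\to\infty$.
\item $t^{-\rho}\mu(B(0,t))$ has a limit as $t\to0$.
\item $\mu$ varies regularly at $0$.
\end{enumerate}
The limits are then positive and finite, and the index in \textup{(v)} is
$\rho$.
\end{lemma}
\begin{proof}
By (M2), Jensen's formula and the Ahlfors--Shimizu form of the characteristic,
$T(r,f)=\int_0^r\Psi(t)\,dt/t+\BigOh(1)$. The integral is $r^\rho$ times a
periodic function of $\log r$. So (i) and (ii) are equivalent.

Take $a=0$ in (M1). The functional equation gives
\begin{equation}\label{eq:N}
d^{-n}N_f(|\lambda|^nr)=f^*\mu_n(B(0,r)).
\end{equation}
If $\phi$ is continuous with compact support, then
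$w\mapsto\sum_{f(z)=w}\phi(z)$ is continuous on the sphere. Hence
$f^*\mu_n\to f^*\mu$ weakly, and \eqref{eq:N} tends to $\Psi(r)$ at each point
of continuity of $\Psi$. Thus (iii) implies (i). Conversely, if (i) holds, the
convergence is uniform for $1\le r\le|\lambda|$ by monotonicity, which gives
(iii).

By \eqref{eq:sandwich}, (iv) and (v) are equivalent to the same statements for
$\Psi$. Both $t^{-\rho}\Psi(t)$ and $\Psi(rt)/\Psi(t)$ are periodic in
$\log t$, so they converge as $t\to0$ only if they do not depend on $t$. Hence
each of (iv) and (v) is equivalent to (i).
\end{proof}

\begin{theorem}\label{thm:conj}
Let $p$ be a complex polynomial with a repelling fixed point at $0$. Then each
of the conditions of Lemma~\ref{lem:equiv} holds if and only if $p$ is linearly
conjugate to $z^d$ or $\pm T_d$. In particular this characterises the existence
of the limits \eqref{eq:limits}. For all other polynomials $\Psi'=0$ almost
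everywhere.
\end{theorem}
\begin{proof}
If $p$ is special, $f^*\mu=\frac1{2\pi}\Delta u$ is homogeneous of degree
$\rho$ by \eqref{eq:special}, so (i) holds. Otherwise $\Psi'=0$ almost
everywhere by (M3) and \eqref{eq:singular}, and (i) fails.
\end{proof}

\begin{remark}\label{rem:mult}
The same proof applies to the $a$-points of $f$, for any $a$ with infinite
backward orbit. It also applies if zeros are counted without multiplicity. To
see this, let $Z_j$ be the set of points whose orbit first reaches $0$ at time
$j$. These sets are non-empty and disjoint, so there is $m\ge1$ such that $Z_j$
contains no critical point for $j>m$. Applying (M1) to the points of $Z_m$
shows that $d^{-n}$ times the counting measure on $Z_0\cup\dots\cup Z_n$ tends
to a positive multiple of $\mu$. This measure replaces $\mu_n$ in \eqref{eq:N},
with an error $\BigOh(d^{-n})$ from the critical points of $f$ in $B(0,r)$.
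\end{remark}

\subsection{Arbitrary points of the Julia set}
At a point which is not periodic we replace $f$ by a limit of rescaled
iterates, in the manner of Zalcman's lemma. (See \cite{DFG} for another use of
entire curves in a rigidity problem for $\mu$.) For $\alpha>0$ let $\HH_\alpha$
be the set of meromorphic functions $h$ on $\C$ such that
\begin{equation*}
h^*\mu(B(0,r))=r^\alpha\qquad\text{for all }r>0.
\end{equation*}

\begin{lemma}\label{lem:normal}
Let $h_n$ be meromorphic on $\C$, let $\alpha>0$, and assume that
$h_n^*\mu(B(0,r))\to r^\alpha$ for every $r>0$. Then $(h_n)$ is a normal
family, and all its limit functions belong to $\HH_\alpha$.
\end{lemma}
\begin{proof}
Fix three discs with disjoint closures, each of $\mu$-measure greater than some
$\eps>0$. Every point of $\C$ lies in a small disc or a thin annulus $V$
centred at $0$ such that $\mu(h_n(V))\le h_n^*\mu(V)<\eps$ for large $n$. On
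$V$ the function $h_n$ then omits a value in each of the three discs. These
values stay a fixed distance apart, so Montel's theorem gives normality. The
last assertion follows from (M2) and the continuity of $r^\alpha$.
\end{proof}

Suppose that $m(t)=\mu(B(x,t))$ is regularly varying with index $\alpha$. For
$n\ge1$ put
\begin{equation}\label{eq:blowup}
t_n=\inf\{t\mid m(t)\ge d^{-n}\},\qquad h_n(z)=R^{(n)}(x+t_nz).
\end{equation}
The $t_n$ are positive and decrease to $0$. We have
$m(t_n/\kappa)\le d^{-n}\le m(\kappa t_n)$ for each $\kappa>1$, so
$d^nm(t_n)\to1$. Consequently
\begin{equation}\label{eq:blowup2}
h_n^*\mu(B(0,r))=d^nm(t_nr)\to r^\alpha,\qquad t_{n+1}/t_n\to d^{-1/\alpha}.
\end{equation}

\begin{theorem}\label{thm:everypoint}
Let $R$ be a non-special polynomial or, more generally, a non-special rational
map with $\dim\mu\le1$. Then $\mu$ varies regularly at no point of $\J(R)$. In
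particular $t^{-\alpha}\mu(B(x,t))$ has no positive finite limit as $t\to0$,
whatever $x\in\J(R)$ and $\alpha$ are. For a non-special polynomial $p$ the
function $b(t)=\max_{|z-x|\le t}G(z)$ is not regularly varying for any
$x\in\J(p)$ either.
\end{theorem}
\begin{proof}
Regular variation of $\mu$ at $x$ would give an element of $\HH_\alpha$, by
\eqref{eq:blowup2} and Lemma~\ref{lem:normal}. But $\HH_\alpha$ is empty by
\eqref{eq:singular}.

Suppose that $b$ is regularly varying with index $\alpha$. Then $\alpha>0$
because $G$ is H\"older continuous. Choose $t_n$ with $b(t_n)=d^{-n}$ and let
$h_n(z)=p^{(n)}(x+t_nz)$. Then $\max_{|z|=r}G(h_n(z))\to r^\alpha$ for each
$r$. So the $h_n$ are locally bounded, and any limit function contradicts
Lemma~\ref{lem:max}.
\end{proof}

\section{Rational maps}\label{sec:rational}
If $\dim\mu>1$, the argument leading to \eqref{eq:singular} is not available.
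We use instead the dynamics of $R$ on the sets $\HH_\alpha$.

\begin{theorem}\label{thm:rational}
Let $R$ be a non-special rational map of degree $d\ge2$.
\begin{enumerate}
\item If $\mu$ varies regularly at $x\in\J(R)$, then some iterate maps $x$ to a
repelling periodic point.
\item For each $A>0$ there are only finitely many periodic points at which
$\mu$ varies regularly with index at most $A$.
\end{enumerate}
\end{theorem}

\subsection{Centres}
Let $R$ be non-special, fix $A\ge\alpha_0$, and put
$\HH=\bigcup_{\alpha_0\le\alpha\le A}\HH_\alpha$. By Lemma~\ref{lem:normal}
this is a compact metrisable space under locally uniform convergence, and the
exponent $\alpha=\alpha(h)$ is continuous on it. The formula
\begin{equation*}
(Sh)(z)=R\bigl(h(d^{-1/\alpha}z)\bigr)
\end{equation*}
defines a continuous map $S\colon\HH\to\HH$ which preserves $\alpha$, because
\begin{equation}\label{eq:S}
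(Sh)^*\mu(E)=d\cdot h^*\mu(d^{-1/\alpha}E).
\end{equation}
We call $w\in\C$ a \emph{centre} of $h\in\HH$ if $h^*\mu(B(w,r))=r^\alpha$ for
all $r>0$. By \eqref{eq:S}, $w$ is a centre of $h$ if and only if
$d^{1/\alpha}w$ is a centre of $Sh$.

Following the treatment of uniformly distributed measures by Kirchheim and
Preiss \cite{KP}, we detect centres by Gaussian integrals. Let
\begin{equation*}
\Theta(h,w)=\int_1^2\Bigl(\int_\C\bigl(e^{-s|z-w|^2}-e^{-s|z|^2}\bigr)
\,d(h^*\mu)(z)\Bigr)^2ds .
\end{equation*}
The measures $h^*\mu$ have uniform polynomial growth. Therefore $\Theta$ is
continuous on $\HH\times\C$, and $\Theta(h,\cdot)$ extends to an entire
function of $\Re w$ and $\Im w$. By uniqueness of the Laplace transform,
$\Theta(h,w)=0$ if and only if $w$ is a centre of $h$.

\begin{lemma}\label{lem:isolated}
For every $h\in\HH$ the origin is isolated among the centres of $h$.
\end{lemma}
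\begin{proof}
Otherwise the curve selection lemma for real analytic sets \cite{Loj} gives an
arc of centres $\gamma(t)=bt^k+\BigOh(t^{k+1})$, $0\le t<t_0$, with $b\ne0$
and $k\ge1$. After a rotation of $z$ we may assume $b>0$. Let $y$ be a limit
point of the sequence $S^nh$. Every $w>0$ is a limit of points
$d^{n/\alpha}\gamma(t_n)$, which are centres of $S^nh$. So $\Theta(y,w)=0$ for
$w>0$, and by analyticity for all real $w$.

Write $\nu=y^*\mu$ and $z=x_1+ix_2$. We have shown that
\begin{equation*}
\int e^{2swx_1}e^{-s|z|^2}\,d\nu(z)
=\Gamma(1+\tfrac\alpha2)\,s^{-\alpha/2}e^{sw^2}\qquad(w\in\R,\ s>0).
\end{equation*}
Compare this with $\int_\R e^{2swx}e^{-sx^2}dx=\sqrt{\pi/s}\,e^{sw^2}$.
Uniqueness of the two-sided Laplace transform in $w$ gives, for bounded Borel
sets $E\subset\R$ and a constant $c>0$,
\begin{equation*}
\int_{x_1\in E}e^{-sx_2^2}\,d\nu(z)=c\,|E|\,s^{(1-\alpha)/2}\qquad(s>0).
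\end{equation*}
The left-hand side is non-increasing in $s$, so $\alpha\ge1$.

If $\alpha=1$, then $\nu$ is a multiple of length on $\R$. Since $y$ omits at
most two values, $\mu$ is carried by $y(\R)$ and is absolutely continuous with
respect to length. Then $\dim\mu=1$, and we contradict (M4).

If $\alpha>1$, inverting the transform in $s$ shows that the image of $\nu$
under $z\mapsto(x_1,|x_2|)$ is a multiple of $x_2^{\alpha-2}\,dx_1\,dx_2$. So
$\nu$, and with it $\mu$, is absolutely continuous with respect to area. Then
$\dim\mu=2$, and we contradict (M4) again.
\end{proof}

A set $\Omega\subset\HH$ is \emph{minimal} if it is minimal among the non-empty
compact sets with $S\Omega\subset\Omega$. Every such compact set contains a
minimal one. For a minimal set we have $S\Omega=\Omega$, and $\alpha$ is
constant on it.

\begin{lemma}\label{lem:minimal}
An element of a minimal set $\Omega$ has no centre other than $0$.
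\end{lemma}
\begin{proof}
By \L ojasiewicz's inequality \cite{Loj}, a non-negative real analytic function
is bounded below near an isolated zero by a power of the distance to that zero.
So by Lemma~\ref{lem:isolated} the closed sets
\begin{equation*}
\Omega_N=\{h\in\Omega\mid\Theta(h,w)\ge|w|^N\text{ for }|w|\le1/N\},
\qquad N=1,2,\dots,
\end{equation*}
cover $\Omega$. By Baire's theorem some $\Omega_N$ has interior points in
$\Omega$.

Suppose that $h_0\in\Omega$ has a centre $w\ne0$. Choose $h_k\in\Omega$ with
$Sh_{k+1}=h_k$. The limit points of $(h_k)$ form a non-empty compact set which
$S$ maps into itself, so they fill $\Omega$. Hence $h_k\in\Omega_N$ for
infinitely many $k$. But $h_k$ has the non-zero centre $d^{-k/\alpha}w$, which
tends to $0$. This contradicts the definition of $\Omega_N$.
\end{proof}

In the next lemma maps close to the identity are magnified into a translation.
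This device is due to Levin \cite{Levin}; see also \cite{JX}.

\begin{lemma}\label{lem:stable}
Let $y$ belong to a minimal set $\Omega$, and let $\alpha=\alpha(y)$. Let
$h_n\to y$ be meromorphic functions on $\C$ with $h_n(0)\in\J(R)$. Assume:
\begin{enumerate}
\item there are $\delta>0$ and a finite set $P$ such that, for large $n$, $h_n$
maps each of its critical points in $B(0,\delta)$ into $P$;
\item $h_n^*\mu(B(0,\eps_nr))/h_n^*\mu(B(0,\eps_n))\to r^\alpha$ for every
$r>0$ and every positive sequence $\eps_n\to0$.
\end{enumerate}
Then $h_n(0)=y(0)$ for all large $n$.
\end{lemma}
\begin{proof}
We first show that, on a fixed disc around $0$ and for large $n$,
\begin{equation}\label{eq:factor}
h_n=y\circ\phi_n\qquad\text{with }\phi_n\text{ univalent and }
\phi_n\to\mathrm{id}.
\end{equation}
Use a coordinate on the sphere in which $y(0)=0$, and write $y=\psi^q$ with
$\psi$ univalent near $0$. For $q=1$ the claim is clear, so let $q\ge2$. In a
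small disc around $0$ the function $h_n$ has $q$ zeros and $q-1$ critical
points, counted with multiplicity, and they all tend to $0$. The critical
values lie in $P$ and tend to $0$, so they equal $0$ for large $n$. If there
are $k$ distinct critical points, they account for $q-1+k$ zeros. Hence $k=1$,
and $h_n$ has a single zero, of order $q$. Thus $h_n=\psi_n^q$ with
$\psi_n\to\psi$, and $\phi_n=\psi^{-1}\circ\psi_n$ satisfies \eqref{eq:factor}.

Suppose that $w_n=\phi_n(0)\ne0$ along a subsequence. Choose integers
$k_n\to\infty$ such that $\eps_n=d^{-k_n/\alpha}$ satisfies
$1\le|w_n|/\eps_n<d^{1/\alpha}$. Along a further subsequence
$w_n/\eps_n\to w\ne0$ and $S^{k_n}y\to\tilde y\in\Omega$. The maps
$\chi_n(z)=\phi_n(\eps_nz)/\eps_n$ tend to $w+z$ locally uniformly on $\C$. By
\eqref{eq:S} and \eqref{eq:factor},
\begin{equation*}
a_n(r):=(S^{k_n}y)^*\mu\bigl(\chi_n(B(0,r))\bigr)
=d^{k_n}\,h_n^*\mu(B(0,\eps_nr)).
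\end{equation*}
The first expression shows that $a_n(1)$ is bounded, so we may assume
$a_n(1)\to c$. The second expression and (ii) give $a_n(r)\to cr^\alpha$. By
weak convergence,
$\tilde y^*\mu(B(w,r'))\le cr^\alpha\le\tilde y^*\mu(B(w,r''))$ whenever
$r'<r<r''$. Hence $\tilde y^*\mu(B(w,r))=cr^\alpha$ for all $r$. Comparison
with the discs $B(0,r\pm|w|)$ for $r\to\infty$ gives $c=1$. So $w$ is a centre
of $\tilde y$, contrary to Lemma~\ref{lem:minimal}.
\end{proof}

\subsection{Points of regular variation}
\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $E_A$ be the set of points at which $\mu$ varies regularly with index at
most $A$. By \eqref{eq:sandwich} and $R^*\mu=d\cdot\mu$ we have
$R(E_A)\subset E_A$, and $R(c)\in E_{A/2}$ for each critical point $c\in E_A$.

Let $\xi\in E_A$ be periodic, with period $\ell$, multiplier $\lambda$ and
index $\alpha$. Since $\xi\in\J(R)$, we have $\lambda\ne0$. For small $t$ the
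set $R^{(\ell)}(B(\xi,t))$ has measure $d^\ell\mu(B(\xi,t))$, which gives
$|\lambda|^\alpha=d^\ell$. Thus $\xi$ is repelling.

It remains to prove for every $A$ that \emph{all points of $E_A$ are
preperiodic, and only finitely many are periodic}. For $A<\alpha_0$ the set
$E_A$ is empty. So by induction we may assume the statement for $A/2$. Then
\begin{equation*}
P=\{R^{(j)}(c)\mid j\ge1,\ c\in E_A\text{ a critical point of }R\}
\end{equation*}
is finite. Let $Z$ be the finite set of critical points of $R$ outside $E_A$.
By \eqref{eq:sandwich}, $h(0)\in E_A$ for all $h\in\HH$. By compactness there
is $\delta>0$ such that
\begin{equation}\label{eq:delta}
h(z)\notin Z\qquad\text{for }h\in\HH\text{ and }|z|\le\delta .
\end{equation}

\emph{Points of $E_A$ are preperiodic.} Let $x\in E_A$ have index $\alpha$, and
define $h_n$ by \eqref{eq:blowup}. By Lemma~\ref{lem:normal} the limit
functions of $(h_n)$ form a non-empty compact subset of $\HH_\alpha$. It is
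mapped into itself by $S$, in view of \eqref{eq:blowup2} and
$h_{n+1}(z)=R(h_n(zt_{n+1}/t_n))$. Choose $y$ in a minimal subset, and a
subsequence of $(h_n)$ tending to $y$. Condition (ii) of Lemma~\ref{lem:stable}
holds by regular variation at $x$.

To check condition (i), let $|z|<\delta$ and consider the points
$z_j=R^{(j)}(x+t_nz)$ for $0\le j<n$. By \eqref{eq:delta} and normality there
is $j_0\ge1$ such that $h_j(B(0,\delta))$ misses $Z$ for all $j\ge j_0$. For
$j_0\le j<n$ we therefore have $z_j=h_j(zt_n/t_j)\notin Z$. For $j<j_0$ the
point $z_j$ tends to $R^{(j)}(x)\in E_A$ as $n\to\infty$, uniformly in $z$, so
$z_j\notin Z$ for large $n$. If $z$ is a critical point of $h_n$, then some
$z_j$ is a critical point of $R$. It lies in $E_A$, and so $h_n(z)\in P$.

Lemma~\ref{lem:stable} now gives $R^{(n)}(x)=y(0)$ for infinitely many $n$.
Hence $x$ is preperiodic.

\emph{$E_A$ contains finitely many cycles.} Suppose that it contains an
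infinite sequence of distinct cycles. Let $\CC_k$ be the set of those functions
in $\HH$ which have the form $f_\xi(az)$, where $f_\xi$ is the Poincar\'e
function at a point $\xi$ of the $k$-th cycle. By Lemma~\ref{lem:equiv}, for
each $\xi$ the admissible values of $a$ fill a circle. The function
$R\circ f_\xi$ is $f_{R(\xi)}$ up to a linear change of variable, so
$S\CC_k=\CC_k$. The set $\bigcap_m\overline{\bigcup_{k\ge m}\CC_k}$ is
non-empty, compact and mapped into itself by $S$. Choose $y$ in a minimal
subset, and $h_n\in\CC_{k_n}$ with $k_1<k_2<\cdots$ and $h_n\to y$. Condition
(ii) of Lemma~\ref{lem:stable} holds because $\alpha(h_n)\to\alpha(y)$.

To check condition (i), let $z\in B(0,\delta)$ be a critical point of
$g_0\in\CC_k$, and let $\alpha=\alpha(g_0)$. Choose $g_j\in\CC_k$ with
$Sg_{j+1}=g_j$, so that
\begin{equation*}
g_0(\zeta)=R^{(j)}\bigl(g_j(d^{-j/\alpha}\zeta)\bigr)\qquad(\zeta\in\C).
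\end{equation*}
The functions in $\CC_k$ are univalent on a common disc around $0$. Taking $j$
large and using the chain rule, we find $i\ge1$ such that
$g_i(d^{-i/\alpha}z)$ is a critical point of $R$. By \eqref{eq:delta} it lies
in $E_A$, and so $g_0(z)\in P$.

Lemma~\ref{lem:stable} gives $h_n(0)=y(0)$ for all large $n$. This is
impossible, because the points $h_n(0)$ lie on distinct cycles.
\end{proof}

\begin{corollary}\label{cor:rational}
For a rational map $R$ of degree at least $2$ the following are equivalent.
\begin{enumerate}
\item $R$ is special.
\item $\mu$ varies regularly at some point of $\J(R)$ which is not preperiodic.
\item For some $A$, infinitely many repelling periodic points have a Poincar\'e
function $f$ of order $\rho\le A$ for which $r^{-\rho}T(r,f)$ converges.
\end{enumerate}
\end{corollary}
\begin{proof}
Each of (ii) and (iii) implies (i), by Theorem~\ref{thm:rational} and
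Lemma~\ref{lem:equiv}. If $R$ is special, the pull-back of $\mu$ under a
suitable finite holomorphic map is a multiple of length on the unit circle or
of area on a torus. By \eqref{eq:sandwich}, $\mu$ then varies regularly at
every point of $\J(R)$, with index at most $2$. This gives (ii), and (iii)
follows from Lemma~\ref{lem:equiv}.
\end{proof}

\begin{remark}
If $R$ is hyperbolic, the orders of its Poincar\'e functions are bounded. So
for a non-special hyperbolic map the limits \eqref{eq:limits} fail to exist at
all but finitely many repelling periodic points.
\end{remark}

We know of no non-special map with a cycle of the kind permitted by
Theorem~\ref{thm:rational}. The following statement is proved in
Theorem~\ref{thm:everypoint} for $\dim\mu\le1$. We leave it open for
$\dim\mu>1$.

\begin{conjecture}
If a rational map is not special, then its measure of maximal entropy varies
regularly at no point of the Julia set.
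\end{conjecture}

\end{document}
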